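# Tensor powers and the K-theory of ghostly ideals in Roe algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Fu and Zhang showed that every nonzero ideal of a Roe algebra lies between a geometric ideal and a ghostly ideal, and that these two have the same K-theory when the space coarsely embeds into Hilbert space. We give short direct proofs of both theorems in full generality. The original proof of the second rests on Tu's K-amenability theorem for a-T-menable groupoids. We replace that theorem by elementary estimates for tensor powers of a $3\times3$ operator matrix.

## 1. Statements and earlier work

Let $X$ be a metric space of bounded geometry, so that $N(r)=\sup_x\#\{y:d(x,y)\le r\}$ is finite for every $r$. An *entourage* is a subset of $X\times X$ on which $d$ is bounded.

Let $H$ be a separable infinite-dimensional Hilbert space. We write operators on $\ell^2(X)\otimes H$ as matrices $T(x,y)$. The *propagation* of $T$ is the supremum of $d$ on its support. The finite propagation operators with compact entries form an algebra $\mathbb C[X]$, whose norm closure is the Roe algebra $C^*(X)$. Ideals of C\*-algebras are closed and two-sided.

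A *rank function* is a function $X\times X\to\mathbb Z_{\ge0}$ supported in an entourage. A *rank distribution* $\mathcal R$ is a set of rank functions that contains all finitely supported ones and is closed under:

- sums, transposes and passage to smaller rank functions;
- matrix multiplication on either side by the indicator $\chi_E$ of an entourage.

Put $(\operatorname{rk}T)(x,y)=\operatorname{rank}T(x,y)$. For $T\in C^*(X)$, let $T_\varepsilon\in\mathbb C[X]$ be obtained by deleting the singular values less than $\varepsilon$ from every entry. With $C_{\mathcal R}=\{S\in\mathbb C[X]:\operatorname{rk}S\in\mathcal R\}$, the *geometric* and *ghostly* ideals of $\mathcal R$ are
$$I(\mathcal R)=\overline{C_{\mathcal R}},\qquad \tilde I(\mathcal R)=\{T\in C^*(X):\operatorname{rk}T_\varepsilon\in\mathcal R\text{ for all }\varepsilon>0\}.$$
For an ideal $I$, put $\mathcal R(I)=\{\operatorname{rk}T_\varepsilon:T\in I,\ \varepsilon>0\}$.

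For $Y\subseteq X$, let $\overline Y$ be its closure in $\beta X$. An open set $U\subseteq\beta X$ is *invariant* if $\overline Y\subseteq U$ implies the same for every $r$-neighbourhood of $Y$. This is the usual invariance under the coarse groupoid. Put
$$Y_\alpha=\{x:\alpha(x,y)\ne0\text{ for some }y\},\qquad U_{\mathcal R}=\bigcup_{\alpha\in\mathcal R}\overline{Y_\alpha}.$$
Let $\mathcal R_{\max}(U)$ consist of all rank functions $\alpha$ with $\overline{Y_\alpha}\subseteq U$, and $\mathcal R_{\min}(U)$ of the bounded ones among them.

We prove the fibring theorem and the K-theory theorem of [WFZ], which are Theorems B and C there.

**Theorem 1.**

(a) *For every rank distribution $\mathcal R$, the sets $I(\mathcal R)$ and $\tilde I(\mathcal R)$ are ideals whose rank distribution is $\mathcal R$. For every nonzero ideal $I$ of $C^*(X)$, the set $\mathcal R=\mathcal R(I)$ is a rank distribution, and*
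$$\overline{I\cap\mathbb C[X]}=I(\mathcal R)\subseteq I\subseteq\tilde I(\mathcal R).$$

(b) *For every nonempty invariant open $U\subseteq\beta X$, the sets $\mathcal R_{\min}(U)$ and $\mathcal R_{\max}(U)$ are the smallest and largest rank distributions $\mathcal R$ with $U_{\mathcal R}=U$. They coincide if and only if $U=X$.*

**Theorem 2.** *Suppose $X$ coarsely embeds into Hilbert space. For every rank distribution $\mathcal R$, inclusion induces an isomorphism*
$$K_*(I(\mathcal R))\longrightarrow K_*(\tilde I(\mathcal R)),\qquad *=0,1.$$
*For every ideal $I$, the map $K_*(\overline{I\cap\mathbb C[X]})\to K_*(I)$ is injective.*

### Earlier proofs

In [WFZ], Theorem 1 is deduced from Chen and Wang's truncation and classification theorems [CW06, Theorems 3.2 and 4.6] and [CW04, Theorem 6.3]. Theorem 2 is deduced, through crossed products by the coarse groupoid [STY], from Tu's theorem [Tu], the groupoid version of the Higson–Kasparov theorem [HK]. The case of the compact and ghost ideals is due to Finn-Sell [F], and the analogues for uniform Roe algebras to Wang and Zhang [WZ].

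Guo, Li and Wang [GLW] avoid Tu's theorem and allow embeddings into $\ell^p$, but treat only the distributions $\mathcal R_{\max}(U)$. They use a Mayer–Vietoris reduction to sparse spaces, Bott–Dirac operators and twisted Roe algebras. Li, Zhang and Zhu [LZZ] prove one consequence without K-theory: ghost projections on sparse embeddable spaces are compact. I know of no earlier proof of Theorem 2 for general $\mathcal R$ that avoids Tu's theorem.

### What is new

The statements are those of [WFZ]; the contribution is the proofs. Section 2 proves Theorem 1 from the definitions, starting from the observation that $I(\mathcal R)$ and $\tilde I(\mathcal R)$ are closures of one set in two norms.

The main novelty is the proof of Theorem 2 in Sections 3 and 4. It uses no groupoids, bivariant K-theory, differential operators or Mayer–Vietoris argument. Beyond elementary operator theory, it uses only the following.

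- **Schoenberg's theorem** [S]: for $\tau>0$, the kernel $e^{-\tau\|u-v\|^2}$ on a Hilbert space is positive definite.
- **Basic K-theory** [HR, Chapter 4]: the six-term exact sequence, Bott periodicity, and the fact that conjugation by an isometry in the multiplier algebra induces the identity on K-theory.

The idea is to attach to each $x\in X$ an operator of index one that varies slowly with $x$, and to take a normalised sum of $m$ anticommuting copies. The slow variation is uniform in $m$, while the low eigenspaces at distant points become orthogonal exponentially fast. Compression to these eigenspaces therefore turns a ghostly operator into an almost geometric one.

Some ingredients have antecedents. The use of unbounded weights to obtain compact resolvents comes from [HK]. The anticommuting sum is the usual external product of graded operators. Our construction resembles the Julg–Valette operator of an edge [JV] and its extension to cubes [BGH]. The orthogonality estimate is a Chernoff-type bound.

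## 2. Proof of Theorem 1

Let $\mathcal M$ be the norm closure of all finite propagation operators, with no compactness condition. It contains $C^*(X)$ as an ideal, so every ideal of $C^*(X)$ is an ideal of $\mathcal M$.

Put $\|T\|_\infty=\sup_{x,y}\|T(x,y)\|\le\|T\|$. The Schur test gives
$$\|T\|\le N(r)\|T\|_\infty\quad\text{if $T$ has propagation at most }r.\tag{1}$$
Write $T|_E$ for $T$ with its entries outside $E$ replaced by zero.

**Lemma 3.** *The set $\tilde I(\mathcal R)$ is the $\|\cdot\|_\infty$-closure of $C_{\mathcal R}$ in $C^*(X)$. The sets $I(\mathcal R)\subseteq\tilde I(\mathcal R)$ are ideals. If $T\in\tilde I(\mathcal R)$ and $E$ is an entourage, then $T|_E\in I(\mathcal R)$.*

*Proof.* If $T\in\tilde I(\mathcal R)$, then $T_\varepsilon\in C_{\mathcal R}$ and $\|T-T_\varepsilon\|_\infty\le\varepsilon$. Conversely, suppose $S\in C_{\mathcal R}$ and $\|T-S\|_\infty<\varepsilon$. Then $S(x,y)$ is injective on the spectral subspace of $|T(x,y)|$ for $[\varepsilon,\infty)$, so $\operatorname{rk}T_\varepsilon\le\operatorname{rk}S$. This proves the first claim.

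By subadditivity of rank, $C_{\mathcal R}$ is a linear space stable under multiplication on either side by finite propagation operators. Such multiplication is continuous in both norms, so both closures are ideals. Finally, $T_\varepsilon|_E\in C_{\mathcal R}$ converges in norm to $T|_E$ by (1). ∎

A *partial translation* is an entourage $E$ on which both coordinate projections are injective. Its indicator is the matrix of a partial isometry $v_E\in\mathcal M$. By greedy edge colouring, every entourage is a finite disjoint union of partial translations.

The next lemma is a form of Chen and Wang's truncation theorem.

**Lemma 4.** *Let $I$ be an ideal, $T\in I$ and $S\in\mathbb C[X]$. If $\operatorname{rk}S\le\operatorname{rk}T_\varepsilon$, then $S\in I$.*

*Proof.* We first show that $I$ contains the diagonal part $D(A)$ of every $A\in I$. Approximate $A$ by $A'$ of propagation at most $r$. Partition $X$ into finitely many sets $X_i$, in each of which distinct points are more than $r$ apart. The contraction $\Phi(A)=\sum_i\chi_{X_i}A\chi_{X_i}$ preserves $I$, and $\Phi(A')=D(A')$. Thus $\|\Phi(A)-D(A)\|\le2\|A-A'\|$, and $D(A)\in I$.

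We may assume that $S$ is supported in a partial translation $E$. For $(x,y)\in E$, the singular value decomposition gives
$$S(x,y)=a_xT(x,y)b_x,\qquad\|a_x\|\le\|S\|/\varepsilon,\quad\|b_x\|\le1.$$
Set $a_x=b_x=0$ for the remaining $x$, and form the diagonal operators $a,b$. Then $S=a\,D(Tv_E^*)\,b\,v_E\in I$. ∎

*Proof of Theorem 1(a).* Every rank function equals $\operatorname{rk}S$ for some $S\in\mathbb C[X]$ whose entries are projections, and then $S_1=S$. Hence
$$\mathcal R\subseteq\mathcal R(I(\mathcal R))\subseteq\mathcal R(\tilde I(\mathcal R))\subseteq\mathcal R.$$

Let $I$ be a nonzero ideal. By the same remark and Lemma 4, a rank function $\alpha$ lies in $\mathcal R(I)$ exactly when $I$ contains every $S\in\mathbb C[X]$ with $\operatorname{rk}S\le\alpha$.

This condition passes to smaller functions and to transposes. It passes to sums, by splitting the singular value decomposition of each entry. It passes to $\chi_E\alpha$ for a partial translation $E$, because $\operatorname{rk}S\le\chi_E\alpha$ implies $S=v_E(v_E^*S)$ and $\operatorname{rk}(v_E^*S)\le\alpha$. Sums and transposes then handle multiplication by any entourage on either side. These operations produce every finitely supported function from any nonzero one. So $\mathcal R=\mathcal R(I)$ is a rank distribution.

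Lemma 4 gives $C_{\mathcal R}\subseteq I\cap\mathbb C[X]$, and $I\subseteq\tilde I(\mathcal R)$ holds by definition. Lemma 3 then gives $I\cap\mathbb C[X]\subseteq I(\mathcal R)$. Take closures. ∎

*Proof of Theorem 1(b).* The set $U$ meets the dense set $X$, so it contains $X$ by invariance. We have $Y_{\alpha+\beta}=Y_\alpha\cup Y_\beta$. The sets attached to $\alpha^t$, $\chi_E\alpha$ and $\alpha\chi_E$ lie in some $r$-neighbourhood of $Y_\alpha$. These operations also preserve boundedness, so $\mathcal R_{\min}(U)$ and $\mathcal R_{\max}(U)$ are rank distributions. Both have associated open set $U$, because the sets $\overline Y$ form a basis of $\beta X$.

Suppose $U_{\mathcal R}=U$. Clearly $\mathcal R\subseteq\mathcal R_{\max}(U)$. Let $\alpha\in\mathcal R_{\min}(U)$. The compact set $\overline{Y_\alpha}$ is covered by finitely many open sets $\overline{Y_{\beta_i}}$ with $\beta_i\in\mathcal R$. Hence $Y_\alpha\subseteq Y_\beta$ for $\beta=\sum_i\beta_i$. Then $\alpha\le(\max\alpha)\,\beta\chi_E$ for a large enough entourage $E$, so $\alpha\in\mathcal R$.

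If $U=X$, both distributions consist of the finitely supported functions. Otherwise $U$ contains $\overline Y$ for some infinite $Y$, and an unbounded function on the diagonal of $Y$ distinguishes them. ∎

## 3. The tensor power construction

From now on $X$ coarsely embeds into Hilbert space. That is, there is a map $f$ into a Hilbert space with
$$\rho_-(d(x,y))\le\|f(x)-f(y)\|\le\rho_+(d(x,y)),$$
where $\rho_\pm$ are nondecreasing and tend to infinity.

Call a bounded family of operators $(c_x)_{x\in X}$ *uniformly compact* if it is a limit, uniformly in $x$, of families of bounded rank. For $s$ in the circle $\mathbb R\cup\{\infty\}$, put $z(s)=(s-i)/(s+i)$.

**Proposition 5.** *Given $r\ge1$ and $0<\varepsilon\le1$, there is $r'>0$ with the following property. For every integer $m\ge1$ there are a separable Hilbert space $F$, a rank-one projection $q$, projections $\Pi_x$, and unitaries*
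$$1+c_x(t,s)\qquad(x\in X,\ t\in[0,1],\ s\in\mathbb R\cup\{\infty\})$$
*on $F$ such that:*

1. *$c_x(t,s)$ is norm continuous in $(t,s)$, uniformly in $x$, with $c_x(t,\infty)=0$ and $c_x(0,s)=(z(s)-1)q$;*
2. *the families $(\Pi_x)_x$ and, for each $(t,s)$, $(c_x(t,s))_x$ are uniformly compact;*
3. *$\|c_x(t,s)-c_y(t,s)\|\le\varepsilon$ if $d(x,y)\le r$;*
4. *$\|c_x(1,s)(1-\Pi_x)\|\le\varepsilon$;*
5. *$\|\Pi_x\Pi_y\|\le0.9^m$ if $d(x,y)>r'$.*

It is essential that $r'$ does not depend on $m$.

*Proof.* Put $L=20/\varepsilon$ and $\delta=\varepsilon/(6L)$.

**Step 1: vectors and weights.** Schoenberg's theorem gives unit vectors $\xi_x$ with $\langle\xi_x,\xi_y\rangle=e^{-\tau\|f(x)-f(y)\|^2}$. Choose $\tau$ small and then $r'$ large, so that
$$\|\xi_x-\xi_y\|\le\delta\ \text{ if }d(x,y)\le r,\qquad 0\le\langle\xi_x,\xi_y\rangle\le\tfrac15\ \text{ if }d(x,y)>r'.$$

Let $V$ be the algebraic complex span of the $\xi_x$. For $k\ge0$, let $p_{x,k}$ be the orthogonal projection onto
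$$V_{x,k}=\operatorname{span}\{\xi_y:d(x,y)\le kr\},\qquad\dim V_{x,k}\le N(kr).$$
Define an operator on $V$ by
$$h_x=1+\delta\sum_{k\ge0}(1-p_{x,k}).$$
The sum is finite on each vector. We have $h_x\xi_x=\xi_x$, and $h_x=1+\delta k$ on $V_{x,k}\ominus V_{x,k-1}$.

If $d(x,y)\le r$, then $p_{y,k}\le p_{x,k+1}$, so $h_x\le h_y+\delta$ as quadratic forms. By symmetry, $\|h_x-h_y\|\le\delta$.

**Step 2: a $3\times3$ matrix.** On $W=\mathbb C\oplus V\oplus V$, for $0<t\le1$, put
$$\gamma=\begin{pmatrix}1&0&0\\0&1&0\\0&0&-1\end{pmatrix},\qquad b_{t,x}=\begin{pmatrix}0&0&\xi_x^*\\0&0&h_x/t\\\xi_x&h_x/t&0\end{pmatrix}.$$
The operator $b_{t,x}$ is symmetric and anticommutes with $\gamma$. The space $W$ is spanned by an orthonormal family of eigenvectors of $b_{t,x}^2$, consisting of:

- the vector $\omega_{t,x}=(1,-t\xi_x,0)/\sqrt{1+t^2}$, with eigenvalue $0$;
- two more vectors in $\mathbb C\oplus\mathbb C\xi_x\oplus\mathbb C\xi_x$, with eigenvalue $1+t^{-2}$;
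- for each $k\ge1$, bases of the two copies of $V_{x,k}\ominus V_{x,k-1}$, with eigenvalue $t^{-2}(1+\delta k)^2$.

Write $\|\zeta\|_b=(\|b\zeta\|^2+\|\zeta\|^2)^{1/2}$. Split $b_{t,x}=a_x+t^{-1}\sigma_x$, where $a_x$ contains the entries $\xi_x$ and $\xi_x^*$. Since $\|a_x\|=1$,
$$t^{-1}\|\sigma_x\zeta\|\le\|b_{t,x}\zeta\|+\|\zeta\|.$$
If $d(x,y)\le r$, Step 1 and $h_x\ge1$ give $\|a_x-a_y\|\le\delta$ and $\|(\sigma_x-\sigma_y)\zeta\|\le\delta\|\sigma_x\zeta\|$. Therefore
$$\begin{aligned}\|(b_{t,x}-b_{t,y})\zeta\|&\le3\delta\,\|\zeta\|_{b_{t,x}}&&\text{if }d(x,y)\le r,\\ \|(b_{t,x}-b_{t',x})\zeta\|&\le2|1-t/t'|\,\|\zeta\|_{b_{t,x}}&&\text{if }0<t'\le1.\end{aligned}\tag{2}$$

**Step 3: tensor powers.** Let $F$ be the completion of the algebraic tensor power $W^{\otimes m}$, and let $\Gamma=\gamma^{\otimes m}$. For a symmetric operator $b$ on $W$ that anticommutes with $\gamma$, put
$$b^{[m]}=\frac1{\sqrt m}\sum_{j=1}^m\gamma^{\otimes(j-1)}\otimes b\otimes1^{\otimes(m-j)}.$$
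This is linear in $b$. The summands anticommute with $\Gamma$ and with each other, so
$$(b^{[m]})^2=\frac1m\sum_{j=1}^m1^{\otimes(j-1)}\otimes b^2\otimes1^{\otimes(m-j)}.\tag{3}$$
Averaging a quadratic form inequality over the $m$ factors gives, for two such operators $b,b'$,
$$(b-b')^2\le\kappa^2(b^2+1)\quad\Longrightarrow\quad(b^{[m]}-b'^{[m]})^2\le\kappa^2\big((b^{[m]})^2+1\big).\tag{4}$$
The constant is independent of $m$.

For $t>0$ and $s\in\mathbb R$, define
$$B=B_x(t,s)=L\,b_{t,x}^{[m]}+s\Gamma,\qquad c_x(t,s)=-2i(B+i)^{-1}.$$
The space $W^{\otimes m}$ is the increasing union of the finite-dimensional $B$-invariant subspaces $(\mathbb C\oplus V_{x,k}\oplus V_{x,k})^{\otimes m}$. On each of them $B$ is a Hermitian matrix. So $B+i$ is a bijection of $W^{\otimes m}$, and $1+c_x(t,s)=(B-i)(B+i)^{-1}$ extends to a unitary on $F$. Moreover,
$$\|(B+i)\zeta\|^2=L^2\|b_{t,x}^{[m]}\zeta\|^2+(1+s^2)\|\zeta\|^2.\tag{5}$$

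Combine (2), (4) and (5) with the identity
$$(B+i)^{-1}-(B'+i)^{-1}=(B'+i)^{-1}(B'-B)(B+i)^{-1}.$$
Since $L\ge1$, we obtain
$$\begin{aligned}\|c_x(t,s)-c_y(t,s)\|&\le6\delta L=\varepsilon\qquad\text{if }d(x,y)\le r,\\ \|c_x(t,s)-c_x(t',s)\|&\le4L|1-t/t'|.\end{aligned}\tag{6}$$
Define $c_x$ at $t=0$ and at $s=\infty$ by the formulas in property 1, where $q$ projects onto $(1,0,0)^{\otimes m}$. These values do not depend on $x$, so (6) proves property 3.

**Step 4: low eigenspaces.** By (3), tensor products of the eigenvectors in Step 2 form an eigenbasis of $(b_{t,x}^{[m]})^2$. The eigenvalue of a product is the mean of the eigenvalues of its factors. Let $\Pi_{t,x}(\Lambda)$ project onto the span of the products with eigenvalue at most $\Lambda$. It commutes with $b_{t,x}^{[m]}$ and $\Gamma$, so (5) gives
$$\|c_x(t,s)(1-\Pi_{t,x}(\Lambda))\|\le\frac2{L\sqrt\Lambda}.\tag{7}$$
If $(\delta k)^2\ge m\Lambda$, all factors of these products lie in $\mathbb C\oplus V_{x,k}\oplus V_{x,k}$. Hence $\Pi_{t,x}(\Lambda)$ has rank at most $(1+2N(kr))^m$, independently of $x$. With
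$$\Pi_x=\Pi_{1,x}(1/100),$$
properties 2 and 4 follow from (7).

For property 1, continuity in $t>0$ follows from (6). Continuity in $s$ follows from
$$\|c_x(t,s)-c_x(t,s')\|\le2|s-s'|,\qquad\|c_x(t,s)\|\le2(1+s^2)^{-1/2}.$$
It remains to let $t\to0$. On $\omega_{t,x}^{\otimes m}$, the operator $c_x(t,s)$ is multiplication by $z(s)-1$. On the orthogonal complement, $(b_{t,x}^{[m]})^2\ge1/(mt^2)$, so $c_x(t,s)$ has norm at most $2t\sqrt m/L$ there. Since $\omega_{t,x}\to(1,0,0)$ uniformly in $x$, we get $c_x(t,s)\to(z(s)-1)q$ uniformly in $x$ and $s$.

**Step 5: orthogonality.** Let $\pi_x$ project onto $\omega_{1,x}$, and put
$$g_x=\pi_x+\tfrac1{10}(1-\pi_x),\qquad G_x=g_x^{\otimes m}.$$
The nonzero eigenvalues of $b_{1,x}^2$ are at least $1$. So each basis vector in the range of $\Pi_x$ has at most $m/100$ factors different from $\omega_{1,x}$. Thus $\|G_x^{-1}\Pi_x\|\le10^{m/100}$.

If $d(x,y)>r'$, then $\|\pi_x\pi_y\|=\frac12(1+\langle\xi_x,\xi_y\rangle)\le\frac35$, so $\|g_xg_y\|\le\frac35+\frac2{10}=\frac45$. Therefore
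$$\|\Pi_x\Pi_y\|\le\|\Pi_xG_x^{-1}\|\,\|G_xG_y\|\,\|G_y^{-1}\Pi_y\|\le\big(10^{1/50}\cdot\tfrac45\big)^m\le0.9^m.$$
This is property 5. ∎

## 4. Proof of Theorem 2

Fix $\mathcal R$, and write $J=I(\mathcal R)$, $\tilde J=\tilde I(\mathcal R)$ and $Q=\tilde J/J$. We show that $K_*(Q)=0$.

For a nonzero separable Hilbert space $F$, define $\mathcal M_F$, $J_F$, $\tilde J_F$ and $Q_F$ using $H\otimes F$ in place of $H$. Regard $T\in\mathcal M$ as $T\otimes1\in\mathcal M_F$. Regard a bounded family $(c_x)$ on $F$ as the diagonal operator $c\in\mathcal M_F$ with entries $1\otimes c_x$. We need two observations.

**(A)** *If $(c_x)$ is uniformly compact, then $cJ\subseteq J_F$ and $c\tilde J\subseteq\tilde J_F$.*

By approximation, assume $\operatorname{rank}c_x\le n$ for all $x$. The entries of $cT$ are $T(x,y)\otimes c_x$. So $T\mapsto cT$ preserves finite propagation and compactness of entries, satisfies $\operatorname{rk}(cT)\le n\operatorname{rk}T$, and is continuous in both norms. Lemma 3 gives the claim.

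**(B)** *For a rank-one projection $q$ on $F$, the homomorphism $j:Q\to Q_F$ induced by $T\mapsto T\otimes q$ is injective on K-theory.*

Indeed, a unitary $H\otimes F\cong H$ identifies $Q_F$ with $Q$. It identifies $j$ with conjugation by a diagonal isometry in $\mathcal M$, which is a multiplier of $Q$.

**Lemma 6.** *Let $\Sigma\subseteq\tilde J$ be compact and $\eta>0$. The family in Proposition 5 can be chosen so that, for all $T\in\Sigma$ and all $t,s$,*
$$\|[c(t,s),T]\|\le\eta,\qquad\operatorname{dist}(c(1,s)T,J_F)\le\eta.$$

*Proof.* Choose $r\ge1$ so that every $T\in\Sigma$ is within $\eta/8$ of some $T'$ of propagation at most $r$. Choose $\varepsilon\in(0,1]$ with $\varepsilon N(r)(\|T\|+\eta)\le\eta/2$ for all $T\in\Sigma$. This fixes $r'$ and leaves $m$ free.

The entries of $[c,T']$ are $T'(x,y)\otimes(c_x-c_y)$, so its norm is at most $\eta/2$ by (1) and property 3. Since $\|c\|\le2$, the first estimate holds for every $m$.

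Let $E=\{(x,y):d(x,y)\le r'\}$, and let $\Pi$ be the diagonal operator given by $(\Pi_x)$. We claim that
$$\|\Pi(S-S|_E)\Pi\|\longrightarrow0\quad\text{as }m\to\infty,\tag{8}$$
uniformly for $S$ in compact subsets of $C^*(X)$. These linear maps of $S$ have norm at most $1+N(r')$, so it suffices to consider a single $S$ of finite propagation $\rho$. The nonzero entries are then $S(x,y)\otimes\Pi_x\Pi_y$ with $d(x,y)>r'$. By (1) and property 5, the norm is at most $N(\rho)\|S\|\,0.9^m$. This proves (8).

Take $S=TT^*$ with $T\in\Sigma$. Lemma 3 gives $S|_E\in J$, so $\Pi(S|_E)\Pi\in J_F$ by (A). The C\*-identity in $\mathcal M_F/J_F$ gives
$$\operatorname{dist}(\Pi T,J_F)^2\le\|\Pi(S-S|_E)\Pi\|.$$
By (8), for large $m$ this is at most $(\eta/4)^2$ for all $T\in\Sigma$. Property 4 now yields
$$\operatorname{dist}(c(1,s)T,J_F)\le\varepsilon\|T\|+2\operatorname{dist}(\Pi T,J_F)\le\eta.\qquad∎$$

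**Vanishing of $K_0(Q)$.** Write a class as $[p]-[e]$, where $p$ is a projection in $M_n(Q^+)$ and $e$ is its scalar part. Under the Bott isomorphism $K_0(Q)\cong K_1(C_0(\mathbb R,Q))$, it corresponds to the loop
$$\ell(s)=\big(\overline{z(s)}\,e+1-e\big)\big(z(s)p+1-p\big).$$
We contract the image of this loop under $j$.

Lift $p-e$ to a self-adjoint $T\in M_n(\tilde J)$, and put $P=e+T$. Then $P^2-P\in M_n(J)$. Apply Lemma 6 to the entries of $T$, and let $c=c(t,s)$ act diagonally on $n\times n$ matrices. It commutes with $e$. By taking $\eta$ small we can arrange that, for all $t$ and $s$,
$$2\|P\|\,\|[c,P]\|<1,\qquad\operatorname{dist}(c(1,s)T,M_n(J_F))<1.\tag{9}$$

Since $1+c$ is unitary, $c+c^*+cc^*=0$. Hence
$$(1+cP)(1+c^*P)=1+c[P,c^*]P+cc^*(P^2-P).$$
The last term lies in $M_n(J_F)$ by (A), and the middle term has norm less than $1$ by (9). The same holds with $c$ and $c^*$ exchanged. So $1+cP$ is invertible modulo $M_n(J_F)$.

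The operator $1+c^*e$ is unitary, with inverse $1+ce$. Therefore
$$w(t,s)=(1+c^*e)(1+cP)=1+(1+c^*e)\,cT$$
defines, by (A), a continuous family of invertibles in $1+M_n(Q_F)$, with $w(t,\infty)=1$.

At $t=0$ we have $c=(z-1)q$, so $w(0,\cdot)$ is the image of $\ell$ under the unital extension of $j$. At $t=1$, (9) gives $\|w(1,s)-1\|<1$ in the quotient, so this loop contracts linearly to $1$. By naturality of the Bott isomorphism, $j_*([p]-[e])=0$. By (B), $[p]-[e]=0$.

**Vanishing of $K_1(Q)$.** We have $K_1(Q)\cong K_0(C_0(\mathbb R,Q))$. Represent a class by a projection $p\in M_n(C_0(\mathbb R,Q)^+)$ with scalar part $e$, and lift $p-e$ to a self-adjoint $T\in M_n(C_0(\mathbb R,\tilde J))$. The values of the entries of $T$ lie in a compact subset of $\tilde J$. Lemma 6 therefore gives (9) uniformly in the extra variable. The same formula for $w$ then defines a family of invertibles in $1+M_n(C_0(\mathbb R,Q_F))$ and contracts the image of the Bott loop. The class vanishes by (B).

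Thus $K_*(Q)=0$, and the six-term sequence shows that $K_*(J)\to K_*(\tilde J)$ is an isomorphism.

Finally, let $I$ be an ideal, which we may assume nonzero, and take $\mathcal R=\mathcal R(I)$. By Theorem 1(a), this isomorphism factors as
$$K_*(\overline{I\cap\mathbb C[X]})\longrightarrow K_*(I)\longrightarrow K_*(\tilde I(\mathcal R)).$$
So the first map is injective. ∎
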